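\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Unmixed polymatroidal ideals of given height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13F55, 05B35, 05B05}

\begin{abstract}
In each height the unmixed polymatroidal ideals are classified up to finitely many factors: they are products, in disjoint variables, of Veronese ideals, expanded squarefree Veronese ideals, and sporadic ideals from a finite list. Taken over all heights the sporadic ideals are universal, because every loopless matroid is a hyperplane of a matroid whose hyperplanes all have the same size.
\end{abstract}

\maketitle

\section*{Introduction}
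The purpose of this paper is to answer, as far as an answer is possible, the question of Herzog and Hibi \cite{HH} on the classification of unmixed polymatroidal ideals. We show in Theorem \ref{main} that such an ideal of height $h$ is a product, in disjoint variables, of Veronese ideals, expanded squarefree Veronese ideals, and squarefree ideals in at most $h^2\,h!$ variables. This bound does not depend on the degree. Thus in each height all but finitely many of the possible factors come from the Cohen--Macaulay ideals found in \cite{HH}. We do not list the remaining factors, and Theorem \ref{universal} explains why no list valid for all heights can be expected: every matroidal ideal occurs inside an unmixed one.

Earlier work settles the ideals of Veronese type \cite{Vl}, the matroidal ideals of degree two \cite{CW}, and the ideals connected in codimension one \cite{BJ}. Koolani, Mafi and Saremi \cite{KMS} reduced the general problem to the squarefree case. That case is much older than \cite{HH}. It is the problem of describing the matroid designs, or dually the equicardinal matroids, of Young, Murty and Edmonds \cite{YME}, \cite{YE}, \cite{Yo}, which Murty \cite{Mu} solved for binary matroids. Our results require no assumption on representability or on the arithmetic of $h$.

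\section{Reduction to matroidal ideals}
Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field, and write $G(I)$ for the minimal monomial generating set of a monomial ideal $0\neq I\subsetneq S$. The ideal $I$ is \emph{polymatroidal} if it is generated in one degree and has the following exchange property. Whenever $u,v\in G(I)$ and a variable $z$ has larger exponent in $u$ than in $v$, some variable $y$ with larger exponent in $v$ than in $u$ satisfies $yu/z\in G(I)$. A squarefree polymatroidal ideal is \emph{matroidal}.

For a set $A$ of variables let $P_A$ be the prime ideal which it generates. The powers $P_A^a$ are the \emph{Veronese ideals}. We call $A$ a \emph{cover} of $I$ if $I\subset P_A$.

Following \cite{Vl}, \cite{BJ} and \cite{KMS}, we call $I$ \emph{unmixed} if all its associated primes have the same height. In \cite{HH} this is asked only of the minimal primes. The two notions agree for squarefree ideals. In general the weaker one places no restriction on the minimal covers beyond their size, since $\prod_{A\in\mathcal A}P_A$ is polymatroidal for every family $\mathcal A$ of $h$-sets.

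For a cover $W$ let $I(W)\subset K[W]$ be obtained from $I$ by setting the variables outside $W$ equal to $1$. If $I$ is polymatroidal, then so is $I(W)$, see \cite{HRV}. If $A$ is a minimal cover, then $K[A]/I(A)$ is Artinian. By \cite{HH} the ideal $I(A)$ is then principal, Veronese or squarefree Veronese, and in each case it must be a power of the maximal ideal of $K[A]$. An unmixed polymatroidal ideal therefore satisfies
\begin{equation}\label{primary}
I=\bigcap_A P_A^{a(A)},\qquad I(W)=\bigcap_{A\subset W}P_A^{a(A)},
\end{equation}
where $A$ runs through the minimal covers and $a(A)\geq1$.

The next lemma gives the reduction of \cite{KMS}. We include a short proof.

\begin{Lemma}\label{reduction}
Let $I$ be an unmixed polymatroidal ideal. A minimal cover $A$ with $a(A)\geq 2$ is disjoint from all other minimal covers.
\end{Lemma}

\begin{proof}
Suppose not. Among the minimal covers $A'\neq A$ which meet $A$, choose one for which $W=A\cup A'$ is smallest, and replace $I$ by $I(W)$. The set $Z=W\setminus A$ is a nonempty proper subset of $A'$, so it is not a cover. Hence every minimal cover $B\neq A$ meets $A$, and $Z\subset B$ by the choice of $W$.

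Put $a=a(A)$ and let $c=a(B_0)$ be the largest of the numbers $a(B)$ with $B\neq A$. Choose $z\in Z$ and $x\in A\setminus B_0$. By (\ref{primary}) we have $x^az^c\in G(I)$, so $I$ is generated in degree $a+c$. Since $Z$ is not a cover, some $v\in G(I)$ involves only variables of $A$. The exchange property gives $y\in A$ with $x^ayz^{c-1}\in I$.

The monomial $x^{a-1}yz^{c-1}$ lies in $P_A^a$, but its degree is too small for it to lie in $I$. Thus it is outside $P_B^{a(B)}$ for some $B\ne A$. Since $z\in B$, $a(B)\leq c$ and $a\geq2$, this forces $a(B)=c$ and $x,y\notin B$. Then $x^ayz^{c-1}\notin P_B^{c}$, a contradiction.
\end{proof}

Call $I$ \emph{connected} if its minimal covers cannot be divided into two nonempty families with disjoint unions. For monomial ideals in disjoint variables, intersection and product coincide. So (\ref{primary}) writes an unmixed polymatroidal ideal of height $h$ as a product of connected ones of height $h$ in disjoint variables. Conversely, every such product is unmixed, and it is polymatroidal by \cite{CH}. By Lemma \ref{reduction} each connected factor is a Veronese ideal or is matroidal.

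\section{Review on matroid designs}
We refer to \cite{Ox} for matroids. The generators of a matroidal ideal $I$ are the bases of a loopless matroid $M$ on the set $E$ of variables which occur in them. All matroids below are loopless. The minimal covers of $I$ are the cocircuits of $M$, that is, the complements of its hyperplanes. In particular $I$ is connected exactly when $M$ is. Moreover $I$ is unmixed of height $h$ exactly when all cocircuits have $h$ elements. In this case $M$ is called a \emph{matroid design}, or simply a \emph{design}, of \emph{index} $h$.

Let $r$ be the rank of $M$. A \emph{point} is a flat of rank $1$, that is, a parallel class. A \emph{coline} is a flat of rank $r-2$. The sets $H\setminus L$, where $H$ runs through the hyperplanes containing a coline $L$, partition $E\setminus L$. We call them the \emph{classes} of $L$. In a design they have a common size $m(L)$, and if there are $p$ of them, then
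\begin{equation}\label{classes}
h=(p-1)\,m(L).
\end{equation}
We shall often use that subsets $B_1,B_2$ of one basis satisfy
\begin{equation}\label{modular}
\cl(B_1)\cap\cl(B_2)=\cl(B_1\cap B_2).
\end{equation}

The study of designs through their colines goes back to \cite{YME} and \cite{YE}, and no novelty is claimed for the following lemma.

\begin{Lemma}\label{coline}
Let $M$ be a connected design of index $h$. Then each coline $L$ has at least three classes, so that $m(L)\leq h/2$. For each flat $F\neq E$ the contraction $M/F$ is a connected design of index $h$.
\end{Lemma}

\begin{proof}
Let $B$ be a basis and put $D_b=E\setminus\cl(B-b)$ for $b\in B$. For $b\neq b'$ the set $D_b\setminus D_{b'}$ is a class of the coline $\cl(B-b-b')$. By (\ref{classes}), the intersection $D_b\cap D_{b'}$ is empty if this coline has two classes, and has at least $h/2$ elements otherwise.

Suppose that $D_{b'}$ meets two disjoint sets $D_b$ and $D_{b''}$. Neither of them contains $b'$, so $|D_{b'}|\geq h/2+h/2+1$, which is impossible. Hence ``$D_b$ meets $D_{b'}$'' is an equivalence relation on $B$. Let $B_1$ be an equivalence class and $B_2=B\setminus B_1$. The sets $E_i=\bigcup_{b\in B_i}D_b$ partition $E$, and $E_i\subset\cl(B_i)$ by (\ref{modular}). Thus $M=M|E_1\oplus M|E_2$, and so $B_2=\emptyset$. Since every coline has the form $\cl(B-b-b')$, the first assertion follows.

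The cocircuits of $M/F$ are those of $M$ which avoid $F$, and every coline of $M/F$ again has at least three classes. In a direct sum of two nonempty matroids, the union of a hyperplane of each summand is a coline with only two classes. Therefore $M/F$ is connected.
\end{proof}

\begin{Example}\label{examples}
(a) Let $\Lambda_1,\ldots,\Lambda_t$ be disjoint sets of $m$ variables each, and let $1\leq d\leq t$. We call
\[
\sum_{i_1<\cdots<i_d}P_{\Lambda_{i_1}}\cdots P_{\Lambda_{i_d}}
\]
an \emph{expanded squarefree Veronese ideal}, and its matroid \emph{expanded uniform}. Its minimal covers are the unions of $t-d+1$ of the sets $\Lambda_i$, so it is unmixed of height $m(t-d+1)$. For $m=1$ it is squarefree Veronese. The unmixed ideal exhibited at the end of \cite{HH} has $t=3$ and $d=m=2$.

Note that a matroid of rank $r$ is expanded uniform as soon as all its points have $m$ elements and all its hyperplanes have $(r-1)m$ elements. Indeed, no hyperplane then contains $r$ points.

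(b) We call a connected design, and its ideal, \emph{sporadic} if it is not expanded uniform. The blocks of a Steiner system $S(t,k,n)$ with $2\leq t<k<n$ are the hyperplanes of a sporadic design. For instance, the $28$ bases of the Fano plane generate a sporadic ideal of height $4$. The binary affine geometry of dimension $s\geq3$ is sporadic of index $h=2^{s-1}$ and has $2h$ elements.
\end{Example}

\section{Classification of unmixed polymatroidal ideals}
We first find an expanded uniform contraction of a large design, and then undo the contraction one point at a time. In both lemmas $M$ is a connected design of index $h\geq2$.

\begin{Lemma}\label{contract}
If the rank of $M$ exceeds $(h-1)\,h!+1$, then $M/F$ is expanded uniform of rank $h+1$ for some flat $F$.
\end{Lemma}

\begin{proof}
Fix a hyperplane $H$ and a basis $B_0$ of $H$, and let $D=E\setminus H$. For $b\in B_0$, one class of the coline $\cl(B_0-b)$ lies in $H$, and the others form a partition $\pi_b$ of $D$. An $h$-set has at most $h!$ partitions, and $|B_0|>(h-1)\,h!$. Hence there is $B\subset B_0$ with $|B|=h$ such that $\pi_b$ is the same partition $\pi$ for all $b\in B$. Its parts have a common size $m$, and by Lemma \ref{coline} there are at least two of them.

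Replace $M$ by $M/F$ and $H$ by $H\setminus F$, where $F=\cl(B_0\setminus B)$. Now $M$ has rank $h+1$ and $B$ is a basis of $H$. The set $D$ and the classes of the colines $L_b=\cl(B-b)$ have not changed.

Let $x$ and $y$ lie in the same part of $\pi$. Then $y\in\cl(B-b+x)$ for all $b\in B$. Applying (\ref{modular}) to the basis $B+x$ gives $y\in\cl(x)$. Since parallel elements always lie in the same class, the parts of $\pi$ are points.

Choose two parts $X\neq Y$, and let $b\neq b'$ belong to $B$. The flat $G=L_b\cap L_{b'}$ has rank $h-2$. As $Y$ is not in the closure of $L_b\cup X$, the set $G\cup X\cup Y$ spans a hyperplane. All hyperplanes have the same size, so $|G|+2m\leq|H|$. On the other hand, $H\setminus G$ is the union of the two $m$-sets $H\setminus L_b$ and $H\setminus L_{b'}$. These sets are therefore disjoint.

Thus each element of $H$ lies outside at most one $L_b$. By (\ref{modular}) it lies outside exactly one, and it is parallel to the corresponding $b$. So $H$ is the union of the $h$ points $H\setminus L_b$. All points of $M$ have $m$ elements and all hyperplanes have $hm$ elements, and Example \ref{examples}(a) applies.
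\end{proof}

The final count in the next proof is modelled on Tits' inequality $n\geq(t+1)(k-t+1)$ for Steiner systems \cite{Ti}.

\begin{Lemma}\label{lift}
Let $P$ be a point of $M$. If $M/P$ is expanded uniform of rank $d\geq h$, then $M$ is expanded uniform.
\end{Lemma}

\begin{proof}
Let $\Lambda_1,\ldots,\Lambda_t$ be the points of $M/P$, each of size $m$, and put $w=|P|$. Then $h=m(t-d+1)$, and the hyperplanes of $M$ have
\[
k=w+(d-1)m
\]
elements. Each $\Lambda_i$ is a union of points of $M$.

Choose points $Q_i\subset\Lambda_i$ of $M$ for the indices $i$ in a set $J$ with $|J|\leq d$. They are independent in $M/P$. So their closure in $M$ has rank $|J|$ and avoids $P$. It contains no second point of the rank two flat $P\cup\Lambda_i$ for $i\in J$, since otherwise it would contain $P$. If $|J|<d$, then it meets no other $\Lambda_j$, because $M/P$ is expanded uniform. Hence
\begin{equation}\label{closed}
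\textstyle\bigcup_{i\in J}Q_i\ \text{ is a flat of $M$ of rank $|J|$ whenever }|J|<d.
\end{equation}

Call $\Lambda_i$ \emph{split} if it is not a single point of $M$, and let $s$ be the number of split sets. Take $J$ of size $d-1$ containing $\min\{s,d-1\}$ split indices, and let $Q_i$ be a smallest point in $\Lambda_i$. The flat in (\ref{closed}) is a coline of $M$. It lies in the hyperplane $P\cup\bigcup_{i\in J}\Lambda_i$. By Lemma \ref{coline},
\[
w+\min\{s,d-1\}\,\frac m2\ \leq\ w+\sum_{i\in J}(m-|Q_i|)\ \leq\ \frac h2 .
\]
In particular $w<h$ and $\min\{s,d-1\}<h/m$. If $s>0$, then $m\geq2$, and so $d-1\geq h-1\geq h/m$. In all cases we obtain $s<h/m=t-d+1$. We may therefore assume that $\Lambda_1,\ldots,\Lambda_d$ are points of $M$. They span a hyperplane $H$ which avoids $P$, and $dm\leq k$ gives $w\geq m$.

Let $Q\neq P$ be any point outside $H$. There is one, because $w<h$. It lies in some $\Lambda_j$ with $j>d$. For $1\leq i\leq d$ put
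\[
U_i=Q\cup\bigcup_{l\leq d,\ l\neq i}\Lambda_l,\qquad X_i=\cl(U_i)\setminus U_i .
\]
The flat $\cl(U_i)$ is a hyperplane, so $|X_i|=w-|Q|$. Representatives of $\Lambda_1,\ldots,\Lambda_d,Q$ form a basis of $M$. By (\ref{modular}) and (\ref{closed}) we have
\[
\cl(U_i)\cap H=U_i\setminus Q,\qquad \cl(U_i)\cap\cl(U_{i'})=U_i\cap U_{i'}\quad(i\neq i').
\]
Thus $X_1,\ldots,X_d,Q$ are pairwise disjoint subsets of $E\setminus H$, and
\[
d\,(w-|Q|)+|Q|\leq h\leq d .
\]
It follows that $w=|Q|\leq m$, and hence $w=m$.

Now $k=dm$, so $H=\Lambda_1\cup\cdots\cup\Lambda_d$. Since $Q$ was arbitrary, all points of $M$ have $m$ elements. Example \ref{examples}(a) completes the proof.
\end{proof}

\begin{Theorem}\label{main}
A polymatroidal ideal of height $h$ is unmixed if and only if it is a product of ideals of height $h$ in pairwise disjoint sets of variables, each of which is
\begin{enumerate}
\item[(i)] a Veronese ideal,
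\item[(ii)] an expanded squarefree Veronese ideal, or
\item[(iii)] a sporadic ideal in at most $h^2\,h!$ variables.
\end{enumerate}
Up to renaming the variables, there are only finitely many sporadic ideals of each height.
\end{Theorem}

\begin{proof}
By Section 1 it remains to bound the size of a sporadic design $M$ of index $h$. A connected design of index $1$ has one element, so $h\geq2$.

Suppose that the rank $r$ of $M$ exceeds $(h-1)\,h!+1$. Take $F$ as in Lemma \ref{contract}, and a saturated chain of flats $\emptyset=F_0\subset\cdots\subset F_q=F$. Each $M/F_i$ is a connected design of index $h$ and of rank at least $h+1$. For $i<q$ the set $F_{i+1}\setminus F_i$ is a point of $M/F_i$, and its contraction is $M/F_{i+1}$. Lemma \ref{lift} shows in turn that $M/F_{q-1},\ldots,M/F_0=M$ are expanded uniform, a contradiction.

Hence $r\leq(h-1)\,h!+1\leq h\,h!$. For a basis $B$, the $r$ cocircuits $E\setminus\cl(B-b)$ cover $E$. Therefore $|E|\leq rh\leq h^2\,h!$.
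\end{proof}

Dually, a connected matroid with more than $h^2\,h!$ elements, all of whose circuits have size $h$, arises from a uniform matroid by replacing every element by the same number of elements in series.

We also obtain a converse to the fact that Cohen--Macaulay ideals are unmixed.

\begin{Corollary}
Let $I$ be a connected unmixed polymatroidal ideal of height $h$ in $n>h^2\,h!$ variables. If each product $x_ix_j$ with $i\neq j$ divides a member of $G(I)$, then $I$ is Cohen--Macaulay.
\end{Corollary}

\begin{proof}
By Theorem \ref{main} the ideal $I$ is of type (ii). No generator contains two variables of one $\Lambda_i$, so $m=1$. Thus $I$ is squarefree Veronese.
\end{proof}

\section{Universality of sporadic ideals}
We need the existence of designs, first proved by Keevash \cite{Ke}, in the following form due to Glock, K\"uhn, Lo and Osthus.

\begin{Lemma}[\cite{GKLO}]\label{designs}
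Given integers $f\geq j\geq1$ and $C$, the following holds for every sufficiently large finite set $X$. Let $\mathcal L$ be a family of $j$-subsets of $X$ such that each $(j-1)$-set lies in at most $C$ members. Let $\mathcal O$ be a family of $(j+1)$-subsets such that each $j$-set lies in at most $C$ members. Suppose that, for each $Y\subset X$ with $|Y|=i<j$, the number of $j$-sets which contain $Y$ and are not in $\mathcal L$ is divisible by $\binom{f-i}{j-i}$.

Then there is a family of $f$-subsets of $X$, none containing a member of $\mathcal L\cup\mathcal O$, such that each $j$-set not in $\mathcal L$ lies in exactly one of them.
\end{Lemma}

For $f=j$ this is trivial. For $f>j$ it is \cite[Theorem 4.7]{GKLO}, applied to the complete complex on $X$ with $\mathcal L$ and $\mathcal O$ deleted. This is a supercomplex by Example 4.9 and Proposition 5.9(v) of that paper.

\begin{Theorem}\label{universal}
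Let $M_0$ be a loopless matroid of rank $d\geq1$. There is an integer $q\geq 1$ such that, for every sufficiently large multiple $h$ of $q$, some connected design $M$ of rank $d+1$ and index $h$ has a hyperplane $E_0$ with $M|E_0=M_0$.

Equivalently, let $J\subset K[x_1,\ldots,x_k]$ be any matroidal ideal. For such $h$ there is a connected unmixed matroidal ideal $I\subset K[x_1,\ldots,x_k,y_1,\ldots,y_h]$ which has $P=(y_1,\ldots,y_h)$ as a minimal prime and satisfies
\[
I+P^2=PJ+P^2 .
\]
\end{Theorem}

\begin{proof}
The bases of $M$ with exactly one element outside the hyperplane $E_0$ consist of a basis of $M|E_0$ and an arbitrary element outside $E_0$. So the second statement is a translation of the first.

Let $E_0$ be the ground set of $M_0$, put $k=|E_0|$, and let $X$ be a set of $h$ new elements. Let $N$ be the direct sum of $M_0$ and the free matroid on $X$. Its flats are the sets $G\cup Y$, with $G$ a flat of $M_0$ and $Y\subset X$, and $\rk(G\cup Y)=\rk G+|Y|$. Put
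\[
j(G)=d-\rk G,\qquad f(G)=k-|G|\geq j(G).
\]
A \emph{block of type} $G$ is a flat $G\cup Y$ with $|Y|=f(G)$. It has $k$ elements and rank at least $d$. We shall choose a family of blocks with the property
\begin{enumerate}
\item[$(*)$] every flat of $N$ of rank $d$ lies in exactly one chosen block.
\end{enumerate}

Assume this done. Let $\mathcal F$ consist of the flats of $N$ of rank less than $d$, the chosen blocks, and $E=E_0\cup X$. By $(*)$ two chosen blocks meet in a flat of rank less than $d$, so $\mathcal F$ is closed under intersection. Let $F\in\mathcal F$ and $e\notin F$. Then $e$ lies in a member of $\mathcal F$ which is minimal among those properly containing $F$. This member is $\cl_N(F+e)$ if $\rk F\leq d-2$. It is the chosen block containing $F+e$ if $\rk F=d-1$, and it is $E$ if $F$ is a block.

Thus $\mathcal F$ is the lattice of flats of a loopless matroid $M$ of rank $d+1$ whose hyperplanes are the chosen blocks. Its index is $h$. By $(*)$ the set $E_0$ is a chosen block. The members of $\mathcal F$ inside $E_0$ are the flats of $M_0$, so $M|E_0=M_0$. For $h>k$ any two cocircuits meet, and $M$ is connected.

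To achieve $(*)$, we first predict how many blocks contain a given flat. Define rational numbers $\beta(G,i)$ for $0\leq i\leq j(G)$ by $\beta(G,j(G))=1$ and, for $i<j(G)$,
\begin{equation}\label{beta}
(f(G)-i)\,\beta(G,i)=(h-i)\,\beta(G,i+1)+\sum_{G'}|G'\setminus G|\,\beta(G',i).
\end{equation}
Here $G'$ runs through the flats of $M_0$ of rank $\rk G+1$ which contain $G$. Each $\beta(G,i)$ is a polynomial in $h$ with rational coefficients. Since $\sum_{G'}|G'\setminus G|=f(G)$, all these polynomials take the value $1$ at $h=0$. Let $q$ be a common denominator of their coefficients. If $q$ divides $h$, then all $\beta(G,i)$ are integers.

We now treat the flats of $M_0$ one at a time, in order of nonincreasing rank, and choose the blocks of each type. We maintain two conditions.
\begin{enumerate}
\item[(A)] Two distinct chosen blocks meet in a flat of rank less than $d$.
\item[(B)] If $G$ has been treated and $Y\subset X$ has $i\leq j(G)$ elements, then exactly $\beta(G,i)$ chosen blocks contain $G\cup Y$.
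\end{enumerate}
Blocks of a type later than $G$ do not contain $G$, so they do not disturb (B) for $G$. At the end, (B) with $i=j(G)$ is $(*)$.

For $G=E_0$ choose the block $E_0$. Let $G\neq E_0$ be the next flat, and write $j=j(G)\geq1$ and $f=f(G)$. For $Y\subset X$ let $c(Y)$ be the number of blocks chosen so far which contain $G\cup Y$. By (A) we have $c(Y)\leq1$ when $|Y|=j$. Let $\mathcal L$ be the family of $j$-sets with $c(Y)=1$. Let $\mathcal O$ be the family of $(j+1)$-subsets of $X$ which lie in some block chosen so far.

Each type $F$ treated so far has $j(F)\leq j$. By (A), a $j$-subset of $X$ lies in at most one block of each such type, and hence in at most $k2^k$ members of $\mathcal O$. If moreover $F\supset G$, then $j(F)\leq j-1$. For the same reason a $(j-1)$-set lies in at most $k2^k$ members of $\mathcal L$.

For $|Y|=i\leq j$ let $u(Y)$ be the number of $j$-sets which contain $Y$ and are not in $\mathcal L$. We claim that
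\begin{equation}\label{divisible}
u(Y)=\bigl(\beta(G,i)-c(Y)\bigr)\binom{f-i}{j-i}.
\end{equation}
This is clear for $i=j$. Let $i<j$. Count the pairs consisting of a chosen block containing $G\cup Y$ and an element of that block outside $G\cup Y$. A block which contains $G$ and an element of $G'\setminus G$ contains $G'$, and $G'$ has been treated. So (B) gives
\[
(f-i)\,c(Y)=\sum_{e\in X\setminus Y}c(Y+e)+\sum_{G'}|G'\setminus G|\,\beta(G',i).
\]
Subtracting this from (\ref{beta}) leaves
\[
(f-i)\bigl(\beta(G,i)-c(Y)\bigr)=\sum_{e\in X\setminus Y}\bigl(\beta(G,i+1)-c(Y+e)\bigr).
\]
Multiply by $\binom{f-i-1}{j-i-1}$. By descending induction on $i$, the right side becomes $\sum_e u(Y+e)=(j-i)\,u(Y)$. Since $(f-i)\binom{f-i-1}{j-i-1}=(j-i)\binom{f-i}{j-i}$, the claim follows.

By (\ref{divisible}), Lemma \ref{designs} applies with $C=k2^k$ once $h$ is large in terms of $k$. For each $f$-set $Z$ which it provides, choose the block $G\cup Z$. The number of new blocks containing $G\cup Y$ is $u(Y)/\binom{f-i}{j-i}$. So (\ref{divisible}) also gives (B) for $G$.

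It remains to check (A) for a new block $G\cup Z$ and another chosen block $F\cup Z'$. If $F=G$, then $|Z\cap Z'|<j$ by construction. If $F\supsetneq G$, then $|Z\cap Z'|<j$ because $Z$ contains no member of $\mathcal L$. Otherwise $\rk(F\cap G)<\rk G$, and $|Z\cap Z'|\leq j$ because $Z$ contains no member of $\mathcal O$. In all three cases the intersection has rank less than $\rk G+j=d$.
\end{proof}

Every hyperplane of an expanded uniform matroid is a direct sum of points of equal size. So the ideal $I$ of Theorem \ref{universal} is sporadic unless $J$ is a product of monomial primes of equal height. In particular, no proper minor-closed class of matroids contains all sporadic designs.

The bound $h^2\,h!$ is surely not optimal, and we know no sporadic ideal in more than $2h$ variables. The sharp bound is tied to coding theory. Let $\mathcal C$ be a perfect single-error-correcting code in the Johnson scheme. This is a family of $w$-subsets of an $n$-set such that each $w$-subset shares at least $w-1$ elements with exactly one member. Assume $|\mathcal C|>2$. Passing to complements, we may also assume $w\geq n/2$.

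Two members of $\mathcal C$ have a union of size at least $w+3$. Hence the members of $\mathcal C$, together with the $(w+2)$-sets containing none of them, are the circuits of a simple non-uniform matroid of rank $w+1$. It is connected: otherwise it would be the direct sum of two complementary members of $\mathcal C$, and there would be no third member. Its hyperplanes are the sets $Z+x$ with $Z\in\mathcal C$ and $x\notin Z$. So it is sporadic of index $h=n-w-1<n/2$.

Thus the bound $2h$ in Theorem \ref{main} would imply the radius one case of Delsarte's conjecture \cite{De} that the Johnson scheme has no nontrivial perfect codes. We ask whether this bound holds.

\begin{thebibliography}{99}
\bibitem{BJ} S.~Bandari and R.~Jafari, On certain equidimensional polymatroidal ideals, arXiv:1404.3483.
\bibitem{CW} H.-J.~Chiang-Hsieh and H.-J.~Wang, Some arithmetic properties of matroidal ideals, arXiv:0802.3737.
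\bibitem{CH} A.~Conca and J.~Herzog, Castelnuovo--Mumford regularity of products of ideals, \emph{Collect. Math.} \textbf{54} (2003), 137--152.
\bibitem{De} P.~Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} \textbf{10} (1973).
\bibitem{GKLO} S.~Glock, D.~K\"uhn, A.~Lo and D.~Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.} \textbf{284} (2023); arXiv:1611.06827.
\bibitem{HH} J.~Herzog and T.~Hibi, Cohen--Macaulay polymatroidal ideals, \emph{European J. Combin.} \textbf{27} (2006), 513--517.
\bibitem{HRV} J.~Herzog, A.~Rauf and M.~Vl\u adoiu, The stable set of associated prime ideals of a polymatroidal ideal, \emph{J. Algebraic Combin.} \textbf{37} (2013), 289--312.
\bibitem{Ke} P.~Keevash, The existence of designs, arXiv:1401.3665.
\bibitem{KMS} M.~Koolani, A.~Mafi and H.~Saremi, Unmixed polymatroidal ideals, arXiv:2407.20527.
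\bibitem{Mu} U.~S.~R.~Murty, Equicardinal matroids, \emph{J. Combin. Theory Ser. B} \textbf{11} (1971), 120--126.
\bibitem{Ox} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.
\bibitem{Ti} J.~Tits, Sur les syst\`emes de Steiner associ\'es aux trois ``grands'' groupes de Mathieu, \emph{Rend. Mat. e Appl.} \textbf{23} (1964), 166--184.
\bibitem{Vl} M.~Vl\u adoiu, Equidimensional and unmixed ideals of Veronese type, arXiv:math/0611326.
\bibitem{Yo} H.~P.~Young, Existence theorems for matroid designs, \emph{Trans. Amer. Math. Soc.} \textbf{183} (1973), 1--35.
\bibitem{YE} H.~P.~Young and J.~Edmonds, Matroid designs, \emph{J. Res. Nat. Bur. Standards Sect. B} \textbf{77} (1973), 15--44.
\bibitem{YME} H.~P.~Young, U.~S.~R.~Murty and J.~Edmonds, Equicardinal matroids and matroid-designs, in: \emph{Proc. Second Chapel Hill Conference on Combinatorial Mathematics and its Applications}, 1970, 498--542.
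\end{thebibliography}

\end{document}
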